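\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On the Levine--Tristram signatures of a positive link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Levine--Tristram signatures of positive links are bounded from below by a positive multiple of the first Betti number: they are the $\sigma_\omega$ with $\mathrm{Re}\,\omega\le\frac12$. Such a bound was previously known only for $\omega=-1$.
\end{abstract}

\maketitle

\section{Introduction}

Levine and Tristram associated a signature $\sigma_\omega(L)$ with every oriented link $L$ and every unit complex number $\omega\neq1$~\cite{Levine,Tristram}. Its absolute value is at most $b_1(L)$, the least first Betti number of a Seifert surface for~$L$. For positive links, one expects a linear estimate in the other direction\footnote{Our signs are chosen so that the positive Hopf link has signature $+1$.}.

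This is known for the classical signature $\sigma=\sigma_{-1}$. Positivity was proved by Rudolph for positive braids, and by Cochran--Gompf and Przytycki beyond them~\cite{Rudolph,CG,Przytycki}. Stoimenow studied the conjecture that $\sigma$ grows with $b_1$~\cite{Stoimenow}. For positive braids, Feller found a linear bound~\cite{Feller}, and Greene and Liechti reached the slope~$\frac14$~\cite{GL}. For positive links, Baader, Dehornoy and Liechti obtained the slope $\frac1{24}$, which Ito raised to~$\frac1{12}$~\cite{BDL,Ito}.

Much less is known when $\omega\ne-1$. Baader derived linear lower bounds in the case of positive braids~\cite{Baader}. For general positive links there are the positivity results of Przytycki and Taniyama~\cite{Przytycki,PT}, but to our knowledge it was open even whether $\sigma_\omega$ tends to infinity with~$b_1$. We answer the question of linear growth for every~$\omega$.

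\begin{thm}
\label{main}
There is a constant $\varepsilon>0$ such that
\[
\sigma_\omega(L)\ \ge\ \varepsilon\, b_1(L)
\]
for every positive link $L$ and every $\omega$ with $\mathrm{Re}\,\omega\le\frac12$. If $\mathrm{Re}\,\omega>\frac12$, then $\sigma_\omega$ vanishes on positive knots of arbitrarily large genus.
\end{thm}

Our proof bears some resemblance to that of Greene and Liechti~\cite{GL}. They give up some dimensions in order to work on a subspace where the form splits into explicit, nearly tridiagonal blocks, and they count these blocks with Euler's formula. Their blocks come from the columns of a braid and from the Goeritz form, and neither is available here. We first change crossings, so that tridiagonal blocks appear inside small balls. We then compare two such crossing changes, so that the unknown remainder of the form cancels. The main work is to show that a positive diagram contains linearly many places where this succeeds, or where a square grid can be used instead.
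\smallskip

For a knot, $|\sigma_\omega|$ is at most the number of zeroes of the Alexander polynomial on the closed arc from $\bar\omega$ to $\omega$ through~$1$; see~\cite{GilmLiv}. Theorem~\ref{main} therefore locates a definite proportion of these zeroes.

\begin{cor}
\label{zeroes}
The Alexander polynomial of a positive knot of genus $g$ has at least $2\varepsilon g$ zeroes, counted with multiplicity, on the arc $\{e^{i\theta}:|\theta|\le\frac\pi3\}$.
\end{cor}

Connected sums of trefoils show that this arc cannot be shortened. Since $\sigma_\omega\ge0$ for all positive links and all $\omega$, we may also integrate the theorem. This gives a bound for the $L^2$-signature.

\begin{cor}
\label{average}
The average of $\sigma_\omega(L)$ over the unit circle is at least $\frac23\varepsilon\, b_1(L)$ for every positive link~$L$.
\end{cor}

\emph{Organisation}. Section~\ref{s: background} recalls the signatures and introduces active shadows, which are the parts of a diagram that force a gain in signature. Section~\ref{s: active} provides a list of active shadows. In Section~\ref{s: proof}, we find linearly many of them in a positive diagram and deduce Theorem~\ref{main}. Section~\ref{s: discussion} explains what the method leaves open.

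\section{Background}
\label{s: background}

\subsection{Signatures}
If $V$ is a Seifert matrix for $L$, then $\sigma_\omega(L)$ is the signature of the possibly degenerate Hermitian matrix $(1-\omega)V+(1-\bar\omega)V^t$. As $\sigma_\omega=\sigma_{\bar\omega}$, we write $\omega=e^{i\theta}$ with $0<\theta\le\pi$. We use the following standard facts, which hold for every~$\omega$.

The signature is additive under split union and connected sum, and it changes sign under mirroring. Changing a positive crossing to a negative one does not increase it. Hence, if $L$ has a positive diagram and $L'$ arises from this diagram by any crossing changes, then
\begin{equation}
\label{e: sandwich}
-\sigma_\omega(L)\ \le\ \sigma_\omega(L')\ \le\ \sigma_\omega(L).
\end{equation}
Next, if $H$ is a Hermitian form and $X$ is a subspace, then
\begin{equation}
\label{e: subspace}
|\sigma(H)-\sigma(H|_X)|\ \le\ \mathrm{codim}\,X;
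\end{equation}
compare~\cite[Section 4.3]{GL}. Two links that differ by an oriented band move have Seifert surfaces that differ by one band. So their signatures differ by at most one.

\subsection{Torus links}
Our blocks are the forms of the following links.

\begin{lem}
\label{torus}
Suppose that $\theta\ge\frac\pi3$.
\begin{enumerate}
\item[(i)] We have $\sigma_\omega(T(2,2))=1$ and $\sigma_\omega(T(2,3))\ge1$. Moreover, $\sigma_\omega(T(2,n))\ge\frac n3-1$ for all $n\ge2$.
\item[(ii)] There is an integer $k_0$, independent of $\theta$, with $\sigma_\omega(T(k_0,k_0))\ge 2k_0$.
\end{enumerate}
If $\theta<\frac\pi3$, then $\sigma_\omega(T(2,3))=0$.
\end{lem}

\begin{proof}
Put $s=\sin\frac\theta2$. The Hermitian matrix of $T(2,n)$ is tridiagonal of size $n-1$. Its diagonal entries are $4s^2$, and the adjacent entries have modulus $2s$. Its eigenvalues are therefore $4s\,(s+\cos\frac{\pi j}n)$ for $0<j<n$. If $s\ge\frac12$, they are positive for $j<\frac{2n}3$ and nonnegative for $j=\frac{2n}{3}$. This gives~(i). Taking $n=3$ and $s<\frac12$ gives the last assertion.

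For (ii), put $x=\frac\theta{2\pi}$. Away from its jumps, which have size two, the signature of a torus knot $T(p,q)$ is a signed count of the pairs $0<i<p$, $0<j<q$. A pair counts $+1$ if $x<\frac ip+\frac jq<x+1$, and $-1$ otherwise~\cite{Litherland}. Hence $\sigma_\omega(T(k,k+1))=2x(1-x)k^2+O(k)$, uniformly in~$x$. The link $T(k,k)$ differs from this knot by $k-1$ band moves, and $2x(1-x)\ge\frac5{18}$. So any large $k_0$ will do.
\end{proof}

Connected sums of positive trefoils now prove the second assertion of Theorem~\ref{main}. From here on, \emph{we fix $\omega$ with $\theta\ge\frac\pi3$}. None of our constants will depend on it.

\subsection{Shadows}
A \emph{shadow} is a finite collection of oriented immersed arcs and circles in $S^2$, in general position. Each crossing of a shadow consists of two \emph{passages}, one on each branch. Two self-crossings $x,y$ of a curve are \emph{interlaced} if their passages occur along it in the order $x,y,x,y$ or $y,x,y,x$.

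The sphere $S^2$ divides $S^3$ into an upper and a lower ball. Choosing the overpassing branch at each crossing turns a shadow into a tangle in the upper ball, with its endpoints on~$S^2$. We say that the shadow \emph{carries} this tangle. We call a shadow \emph{active} if it carries two tangles $T^+$ and $T^-$ such that
\[
\sigma_\omega(T^+\cup O)>\sigma_\omega(T^-\cup O)
\]
for every oriented tangle $O$ in the lower ball that closes them up to links.

\begin{prop}
\label{sum}
If a positive diagram of $L$ contains $m$ pairwise disjoint active shadows, then $\sigma_\omega(L)\ge \frac m2$.
\end{prop}

\begin{proof}
Change crossings so that each of the $m$ shadows passes over the rest of the diagram. Let $L^-$ and $L^+$ be the links obtained by using all the tangles $T^-$ and all the tangles $T^+$, respectively. Pass from $L^-$ to $L^+$ one shadow at a time. The shadows do not cross each other, so at each step everything outside the current shadow can be placed in the lower ball. Each step thus raises the signature by at least one. By~\eqref{e: sandwich}, we get $m\le\sigma_\omega(L^+)-\sigma_\omega(L^-)\le2\sigma_\omega(L)$.
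\end{proof}

To \emph{simplify} a shadow means to apply a sequence of the following operations:
\begin{itemize}
\item pass to a collection of disjoint subarcs or components;
\item erase a loop, that is, the part of an arc between the two passages of a self-crossing;
\item remove a bigon face by a second Reidemeister move.
\end{itemize}

\begin{lem}
\label{simplify}
A shadow that simplifies to an active shadow is active.
\end{lem}

\begin{proof}
For the first operation, let the selected curves pass over the discarded ones, and regard the latter as part of~$O$. Each of the other two operations replaces a subarc by an arc without crossings. Make this subarc a descending overpass. It is then isotopic to its replacement, so every tangle carried by the new shadow is carried by the old one.
\end{proof}

The next lemma isolates a block of the form, at the price of a few dimensions.

\begin{lem}
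\label{criterion}
Suppose that a shadow carries two tangles which, after isotopy, agree outside a ball whose boundary they meet in $2k\ge2$ points. Suppose that $k$ disjoint arcs on this boundary close the two inner tangles to oriented links $R^\pm$ with
\[
\sigma_\omega(R^+)-\sigma_\omega(R^-)>2(k-1).
\]
Then the shadow is active.
\end{lem}

\begin{proof}
Band moves along $k-1$ of the arcs turn $T^\pm\cup O$ into a connected sum $R^\pm\#\,R$, where $R$ does not depend on the sign. By~\eqref{e: subspace}, the signature $\sigma_\omega(T^\pm\cup O)$ differs from $\sigma_\omega(R^\pm)+\sigma_\omega(R)$ by at most $k-1$. Subtract the two estimates.
\end{proof}

\section{Active shadows}
\label{s: active}

\subsection{Hopf links and trefoils}
The argument for part~(ii) of the first lemma goes back to Taniyama~\cite{Taniyama}.

\begin{lem}
\label{small}
The following shadows are active:
\begin{enumerate}
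\item[(i)] a circle together with another curve that crosses it;
\item[(ii)] a curve with two interlaced self-crossings.
\end{enumerate}
Moreover, a circle with two interlaced self-crossings carries both trefoils.
\end{lem}

\begin{proof}
For (i), shorten the second curve until it crosses the circle once, and close it by a short arc on $S^2$. Depending on the choice at this crossing, it becomes a meridian of the first component or a split unknot. The signatures differ by one, so Lemma~\ref{criterion} applies with $k=1$.

For (ii), take a subarc that contains an interlaced pair and has as few passages as possible. Its first and last passages belong to this pair $x,y$, and no other two of its self-crossings are interlaced. After erasing loops, its passages read $x,y,x,y$. Its endpoints then lie in the two faces adjacent to the edge from $y$ to~$x$. Joining them across this edge gives the standard trefoil shadow, with the closing arc passing under. A suitable choice at $x$ and $y$ gives a trefoil, and the descending choice gives the unknot. Lemmas~\ref{torus} and~\ref{criterion} apply with $k=1$.

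If the curve is a circle, we may use its remaining part as an unknotted underpass to close the subarc. So it carries a trefoil, and hence also the mirror image.
\end{proof}

Let $A$ and $B$ be two arcs of a shadow. A sequence of crossings between $A$ and $B$, listed in order along $A$, is \emph{increasing} if it occurs in the same order along~$B$. It is \emph{decreasing} if it occurs in the reverse order. A decreasing pair $x,y$ determines an oriented closed curve, the \emph{lens} $(x,y)$, which follows $A$ from $x$ to $y$ and $B$ from $y$ to~$x$. We call a lens \emph{knotted} if it has two interlaced self-crossings.

\begin{lem}
\label{lenses}
If two arcs have a decreasing sequence $x,y,z$ such that the lenses $(x,y)$ and $(y,z)$ are knotted, then they form an active shadow.
\end{lem}

\begin{proof}
Keep the parts of the arcs strictly between $x$ and $z$. Two short arcs close them to the lens $(x,z)$, which splits at $y$ into the two given lenses. Place one of these above the other. By Lemma~\ref{small}, the lens $(x,z)$ then carries a connected sum of two positive trefoils, as well as its mirror image. The signatures differ by at least $4$, so Lemma~\ref{criterion} applies with $k=2$.
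\end{proof}

\subsection{Tridiagonal blocks}
The next two lemmas use the following construction. Suppose that a disc $N\subset S^2$ meets a collection of arcs exactly in one endpoint of each, lying on $\partial N$. Let $\Delta$ be the complementary disc. Parametrise each arc by a time $t\in[0,1]$, starting at $N$, and lift it to the height $2-t$. Join its two ends vertically to $S^2$, the initial end just inside~$N$.

This determines every crossing whose passages occur at different times. At a crossing whose passages are simultaneous, we may perturb the lift either way. For any such choices, the resulting tangle meets the ball $\Delta\times[1,2]$ in a braid, and it does not depend on the choices outside this ball.

\begin{lem}
\label{increasing}
Two arcs with an increasing sequence of six crossings form an active shadow.
\end{lem}

\begin{proof}
Start both arcs just after the first of the six crossings, and let $N$ be a small disc around it. Parametrise them so that exactly the other five crossings are simultaneous. We obtain a braid on two equally oriented strands. Changing one of the five crossings from negative to positive raises its exponent by two. So the shadow carries two tangles that differ by the insertion of five full twists. Since $\sigma_\omega(T(2,10))>2$, Lemma~\ref{criterion} applies with $k=2$.
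\end{proof}

We say that two arcs are \emph{opposed} if all the crossings between them form a decreasing sequence.

\begin{lem}
\label{alternation}
Let $A,B,C$ be simple, pairwise opposed arcs. If there are $100$ crossings along $A$ that belong alternately to $B$ and to $C$, then the three arcs form an active shadow.
\end{lem}

\begin{proof}
Cut $A$ into two parts, each with $50$ of these crossings. Each part determines subarcs of $B$ and $C$, spanned by their crossings with it. The subarcs for the second part precede those for the first. As $B$ and $C$ are opposed, the two subarcs are disjoint for at least one of the parts. We keep this part and its subarcs, so that $B\cap C=\emptyset$.

Let time run forwards on $A$ and backwards on $B$ and $C$, in such a way that all crossings are simultaneous. Call an edge of $A$ a \emph{switch} if it leads from a crossing with $B$ to a crossing with~$C$. There are at least $24$ switches. Start the three arcs just after the first switch, and let $N$ be a thin disc around it. At time $t$, call the parts of $B$ and $C$ traversed so far their \emph{trails}. Orient both trails by time.

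We claim that, at every remaining switch except possibly the last, $A$ crosses the two trails from the same side. Indeed, the switch, the two trails up to it, and an arc in $N$ form a simple closed curve. The later parts of $A$, $B$ and $C$ form a connected set that avoids this curve. So $B$ and $C$ continue on the same side of it, which is the claim.

The trails are disjoint embedded arcs that start on $\partial\Delta$. After a level-preserving isotopy, we may regard them and their tips as stationary. The braid is then the motion of the point $A(t)$ in a twice-punctured disc. It is determined by the word in letters $b^{\pm1},c^{\pm1}$ that records when this point crosses the trails. Such a passage can happen only at a crossing of the shadow. There, one choice makes $A(t)$ cross the trail, and the other makes it pass ahead of the tip. Thus we may keep or omit the letter of each crossing at will.

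By the claim, there are eight switches that all read $bc$, or all read $b^{-1}c^{-1}$. Keep exactly their letters. The resulting word is conjugate to the $(\pm8)$th power of a loop around both punctures. Omitting all letters gives the empty word. So the shadow carries two tangles that differ by the insertion of a three-strand braid $\beta^{\pm8}$, where $\beta$ moves $A$ once around $B$ and~$C$.

The braid $\beta$ is a full twist on all three strands followed by the inverse full twist on $B$ and~$C$. Close $\beta^{\pm8}$ by joining $A$ to its neighbouring strand at the top and at the bottom, and the third strand to itself. This respects the orientations. The cap absorbs the full twists on three strands, so the closure is $T(2,16)$ or its mirror image. The same closure of the trivial braid is an unlink. Since $\sigma_\omega(T(2,16))>4$, Lemma~\ref{criterion} applies with $k=3$.
\end{proof}

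\subsection{Grids}
Consider $k_0$ horizontal segments and $k_0$ vertical segments that cross in a square grid, each family being oriented consistently. The braid closure of this shadow is the $k_0$-fold parallel of a curve with one crossing. It carries $T(k_0,k_0)$ and its mirror image, whose signatures differ by at least $4k_0$. By Lemma~\ref{criterion} with $k=2k_0$, the grid is active. It follows that a grid of $2k_0$ by $2k_0$ segments is active for any orientations.

Arcs that merely cross each other may be far from forming a grid. Nevertheless, we have the following result. Ramsey's theorem has been applied to shadows before by Medina and Salazar~\cite{MS}.

\begin{prop}
\label{bipartite}
There is an integer $t\ge2$ with the following property. If a shadow consists of arcs $A_1,\dots,A_t,B_1,\dots,B_t$, and every $A_i$ crosses every $B_j$, then it is active.
\end{prop}

\begin{proof}
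Suppose that the shadow is not active. We simplify it in several steps, always keeping the property that every $A_i$ crosses every~$B_j$. In each step, the two families can be left with any prescribed size $s$, provided that they were large enough before.
\smallskip

\emph{Step 1: each family consists of pairwise disjoint arcs.}
Keep $6s$ of the arcs~$B_j$, and choose one crossing of each with each~$A_i$. By the pigeonhole principle, we may assume that the chosen crossings occur in the same order on all~$A_i$. Cut each $A_i$ into consecutive subarcs $A_i^1,\dots,A_i^6$, each containing $s$ chosen crossings. For $i\ne i'$, Lemma~\ref{increasing} gives an $r$ such that $A_i^r$ and $A_{i'}^r$ are disjoint. By Ramsey's theorem, there are $s$ indices for which the same $r$ works for all pairs. Keep these subarcs $A_i^r$ and the corresponding $s$ arcs~$B_j$. Then repeat the argument with the two families interchanged.
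\smallskip

\emph{Step 2: all arcs are simple.}
Keep $6s$ of the arcs $B_j$. Follow $A_i$ from its start until just after its first crossing with $B_j$, and erase loops to obtain a simple arc~$P_{ij}$. By the pigeonhole principle, we may assume that whether $P_{ij}$ crosses $B_{j'}$ does not depend on~$i$, and that at least $\max(s,3)$ indices $i$ remain.

Suppose that each $P_{ij}$ crosses fewer than $s$ of the arcs~$B_{j'}$. Then we can greedily select three indices $j$ such that $P_{ij}$ misses $B_{j'}$ whenever $j$ and $j'$ are distinct selected indices. For three values of $i$, take the union of the three corresponding paths $P_{ij}$, each stopped just short of~$B_j$. These three unions and the three arcs $B_j$ are six disjoint connected sets. Nine disjoint short arcs join each union to each~$B_j$. This is a $K_{3,3}$ minor in the sphere, which is impossible.

So for some $j$, the arcs $P_{ij}$ all cross the same $s$ arcs of the second family. Replace the $A_i$ by them. Then repeat the argument with the two families interchanged.
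\smallskip

\emph{Step 3: almost all faces are quadrilaterals.}
Remove a bigon face whenever its two arcs also cross elsewhere. When this is no longer possible, each bigon face accounts for all the crossings between its two arcs. The pairs of arcs that bound a bigon face form a bipartite graph without a subgraph $K_{3,3}$, since otherwise pulling nine bigons apart would again produce a $K_{3,3}$ minor in the sphere. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, such a graph has $O(s^{5/3})$ edges. So there are $O(s^{5/3})$ bigon faces.

Suppose that there are $X$ crossings. The shadow is a connected plane graph with $X+4s$ vertices and $2X+2s$ edges. Writing $|F|$ for the number of sides of a face $F$, Euler's formula gives
\[
\sum_F\,(|F|-4)=12s-8.
\]
A face that contains no endpoint has an even number of sides, because they alternate between the two families. Call a face \emph{irregular} if it contains an endpoint or is not a quadrilateral. There are $O(s^{5/3})$ irregular faces with at most four sides. The displayed equation then shows that all irregular faces together have $O(s^{5/3})$ sides.
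\smallskip

\emph{Step 4: there is a grid.}
For each pair $i,j$, mark the first crossing with $B_j$ along~$A_i$. There are $s^2$ marked crossings, and all vertices have degree at most four. Put $n=2k_0$. If $s$ is large, some marked crossing $x$ has graph distance more than $4n+2$ from every irregular face. Hence there is an orientation-preserving cellular immersion $\varphi$ of the standard square grid on $[-2n,2n]^2$ into $S^2$, with $\varphi(0,0)=x$. It sends horizontal lines into the first family and vertical lines into the second.

Suppose that $\varphi$ identifies two distinct vertices of $[0,n]^2$. Then $\varphi\circ g=\varphi$ wherever both sides are defined, where $g$ is a half-turn or a translation that takes one vertex to the other. A half-turn fixes their midpoint, which contradicts local injectivity. So $g$ is the translation by some $(a,b)\ne(0,0)$. If $a=0$, then the simple arc $B_j$ through $x$ contains a closed loop, which is absurd. If $a\ne0$, then the vertical lines through $(a,0)$ and $(-a,0)$ both map into~$B_j$. One of them meets $A_i$ before $x$ does, although $x$ is marked.

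Thus $\varphi$ embeds $[0,n]^2$, and the shadow simplifies to a grid of $2k_0$ by $2k_0$ segments. By Lemma~\ref{simplify}, it is active.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{s: proof}

\subsection{Preliminaries}
By additivity, it suffices to treat links with a connected positive diagram~$D$. Suppose that $D$ has $c$ crossings and $s$ Seifert circles. Its canonical Seifert surface has first Betti number $c-s+1\le c$.

Two moves reduce $c$ while preserving $c-s+1$, positivity and connectedness, and neither increases~$\sigma_\omega$. The first untwists a nugatory crossing. The second applies to three distinct crossings joined in a row by two bigon faces that are Seifert circles. It changes the middle crossing and cancels it against a neighbour. We may therefore assume that neither move applies to~$D$. Under this assumption, it is enough to prove that
\begin{equation}
\label{e: goal}
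\sigma_\omega(D)\ge\varepsilon c.
\end{equation}
We also assume that $c>0$.

For a passage $p$, let $p^*$ denote the other passage of the same crossing. The diagram has $2c$ passages and $2c$ oriented edges. Call an edge from $p$ to $q$ \emph{doubled} if there is an edge from $q^*$ to~$p^*$.

\begin{lem}
\label{doubled}
On a component with more than two passages, at least half of the edges are not doubled.
\end{lem}

\begin{proof}
Suppose that two consecutive edges $p\to q\to r$ are doubled. Their three crossings are distinct. Indeed, there are no nugatory crossings, we have $r\ne p$ by hypothesis, and $r=p^*$ would force $q=q^*$.

The edges $p\to q$ and $q^*\to p^*$ form an oriented simple closed curve. At each of its two corners, the other two edges lie on one side of it. These sides agree, since otherwise the corners would be nugatory. So the curve bounds a bigon face and is a Seifert circle. The same holds for $q\to r$, and the second move applies. This is a contradiction, so no two consecutive edges are doubled.
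\end{proof}

\subsection{Pieces and segments}
We use the following theorem of Fox and Pach~\cite{FP}. For every $t$ there is a constant $C$ such that the intersection graph of any $n$ curves in the plane either contains $K_{t,t}$ as a subgraph or has at most $Cn$ edges. Fix an integer $C$ with this property for the number $t$ of Proposition~\ref{bipartite}, and put
\[
d=800C,\qquad d_1=20d+1,\qquad d_2=d_1\bigl(40(d+1)d_1+1\bigr),\qquad d_3=(d+1)d_2.
\]
Finally, choose an integer $\ell\ge3$ with
\begin{equation}
\label{e: ell}
\frac{2d_2\,(1+100d_3^2)}{\ell}\le\frac1{50}.
\end{equation}

Call a component of $D$ \emph{short} if it has fewer than $\ell$ passages. Cut every other component into arcs with between $\ell$ and $2\ell$ passages, and shrink these arcs slightly so that they have no common endpoints. There are at most $2c/\ell$ arcs. We refer to the arcs and the short components as \emph{pieces}.

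Choose a maximal family of pairwise disjoint active shadows, each of which is a union of at most $2t$ pieces. Let $m$ be the size of this family. By Proposition~\ref{sum}, inequality~\eqref{e: goal} will follow once we show that
\begin{equation}
\label{e: m}
m\ \ge\ \frac{c}{400\,t\,\ell\,(2\ell+1)^2}.
\end{equation}
For the rest of the section, \emph{we assume that~\eqref{e: m} fails}.

Call a piece \emph{free} if it is disjoint from all shadows of the family. By maximality,
\begin{equation}
\tag{$\ast$}
\text{no union of at most $2t$ free pieces is active.}
\end{equation}
Call a piece \emph{tame} if it is free, all the pieces it crosses are free, and it crosses at most $d$ other pieces.

\begin{lem}
\label{tame}
Every tame piece is an arc and crosses only arcs. At most $c/50$ passages lie on pieces that are not tame.
\end{lem}

\begin{proof}
By $(\ast)$ and Lemma~\ref{small}(i), a free short component crosses no other free piece. A short component that crosses no other piece is all of~$D$. It then has an interlaced pair, because no crossing is nugatory, so it is not free by Lemma~\ref{small}(ii). This proves the first assertion.

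Each piece crosses at most $2\ell$ others. Hence at most $2tm(2\ell+1)^2$ pieces are not free or cross a piece that is not free. They contain at most $c/100$ passages, since~\eqref{e: m} fails.

By $(\ast)$ and Proposition~\ref{bipartite}, the intersection graph of the free arcs contains no $K_{t,t}$. So it has at most $2Cc/\ell$ edges, and at most $4Cc/(\ell d)$ vertices of degree greater than~$d$. The corresponding arcs contain at most $8Cc/d=c/100$ passages. Every piece that is not tame is covered by one of these two counts.
\end{proof}

\begin{lem}
\label{segments}
Each tame arc can be cut into at most $d_2$ subarcs, called \emph{segments}, so that all segments are simple and any two segments are opposed.
\end{lem}

\begin{proof}
Let $A$ be a tame arc. By $(\ast)$ and Lemma~\ref{small}(ii), no two self-crossings of $A$ are interlaced. Its loops are therefore nested or disjoint as subarcs. Call the innermost loops \emph{curls}. Since no crossing is nugatory, every curl is crossed by another arc.

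Suppose that one arc $B$ crosses more than $20$ curls of $A$, and choose one such crossing on each. By the Erd\H{o}s--Szekeres theorem, these contain an increasing sequence of length six or a decreasing sequence $x_1,\dots,x_5$. The first case is excluded by $(\ast)$ and Lemma~\ref{increasing}. In the second case, the lens $(x_1,x_3)$ contains the curl through $x_2$, and the self-crossing of this curl is interlaced with~$x_2$. So this lens is knotted, and so is $(x_3,x_5)$. This is excluded by $(\ast)$ and Lemma~\ref{lenses}.

Hence $A$ has at most $20d$ curls. Cutting once inside each curl divides $A$ into at most $d_1$ simple subarcs. Do this for every tame arc.

Now let $A'$ and $B'$ be two of the resulting subarcs, possibly of the same arc. They have no increasing sequence of length six, so their crossings can be partitioned into at most five decreasing sequences. Let $u_1,\dots,u_r$ be one of these. Choose $j$ maximal such that the lens $(u_1,u_j)$ is not knotted, regarding a degenerate lens as not knotted. If $j<r$, then $(u_1,u_{j+1})$ is knotted, so $(u_{j+1},u_r)$ is not, by Lemma~\ref{lenses}. Cut $A'$ and $B'$ on both sides of the passages of $u_1,u_j,u_{j+1}$ and $u_r$, omitting $u_{j+1}$ if $j=r$.

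Do this for every sequence and for every pair $A',B'$. Each pair requires at most $40$ cuts on~$A'$, and $A'$ crosses at most $(d+1)d_1$ subarcs. So each tame arc is divided into at most $d_2$ segments.

Suppose that two segments share at least two crossings. Then none of these crossings was isolated by the cuts. Hence the two segments lie on the two sides of a lens that is not knotted. An increasing pair of crossings would be interlaced on this lens. So the segments are opposed.
\end{proof}

\subsection{The count}
Call an edge of $D$ \emph{regular} if it lies inside a segment and both of its ends are crossings with one and the same other segment.

\begin{lem}
\label{regular}
At most $c/10$ edges are not regular.
\end{lem}

\begin{proof}
By Lemma~\ref{tame}, at most $4c/50$ edges end at a crossing that involves a piece which is not tame. Any other edge that is not regular either contains the terminal point of a segment, or lies inside a segment $A$ and joins crossings with two different segments $B$ and~$C$.

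For given $A$, $B$ and $C$, there are at most $100$ edges of the second kind, by $(\ast)$ and Lemmas~\ref{alternation} and~\ref{segments}. A segment crosses at most $d_3$ segments. So each segment accounts for at most $1+100d_3^2$ edges of the two kinds. There are at most $2d_2c/\ell$ segments. By~\eqref{e: ell}, they account for at most $c/50$ edges in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that an edge $p\to q$ is regular, and that the edge $r\to p^*$ ending at $p^*$ is regular too. Let them lie in the segments $A$ and $B$, respectively. Then $q$ is the next passage after $p$ along $A$ that crosses~$B$, and $r$ is the last passage before $p^*$ along $B$ that crosses~$A$. The segments are opposed, so $r=q^*$. In other words, the edge $p\to q$ is doubled.

The edge $r\to p^*$ determines the edge $p\to q$. Lemma~\ref{regular} therefore shows that at most $c/5$ edges of $D$ are not doubled.

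On the other hand, by Lemma~\ref{tame}, the components that are not short contain at least $2c-c/50$ edges. By Lemma~\ref{doubled}, at least $99c/100$ of these are not doubled. This contradiction proves~\eqref{e: m}. Inequality~\eqref{e: goal} follows with
\[
\varepsilon=\frac1{800\,t\,\ell\,(2\ell+1)^2},
\]
which depends neither on $D$ nor on $\omega$. The second assertion of the theorem was proved after Lemma~\ref{torus}.
\end{proof}

\section{Discussion}
\label{s: discussion}

Theorem~\ref{main} decides for which $\omega$ a linear bound exists, but it says almost nothing about the best slope. Our constant passes through several applications of Ramsey's theorem. At $\omega=-1$, it is far smaller than the slopes of~\cite{BDL,Ito,GL}. In the other direction, the torus knots in the proof of Lemma~\ref{torus} show that the slope at $\omega=e^{2\pi ix}$ is at most $2x(1-x)$. In particular, $\varepsilon\le\frac5{18}$.

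The proof also shows where the threshold comes from. Lemmas~\ref{increasing} and~\ref{alternation} and Proposition~\ref{bipartite} remain true for every $\omega\neq1$ after their constants are enlarged, and Lemma~\ref{small}(i) remains true as it stands. Only Lemma~\ref{small}(ii) and Lemma~\ref{lenses} need the trefoil to have nonzero signature. Thus the only obstructions to linear growth for $\mathrm{Re}\,\omega>\frac12$ are short subarcs with interlaced self-crossings and short knotted lenses. It would be interesting to describe the growth of $\sigma_\omega$ in this range by an invariant of the link that discounts them.

\end{document}
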